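\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}


\begin{document}

\title{Gradient Flow Maximal Functions and an Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Egert and Saari proved that the vertical maximal function of the $p$-parabolic flow, $p>2$, has no more $p$-energy than the initial datum. We give a short proof that uses no regularity theory. It identifies the maximal function with the function of least energy lying between the datum and the maximal function itself. The argument covers all $1<p<\infty$ and data of either sign. It also recovers their theorems on heat and Poisson semigroups with rough coefficients.
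\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\F$ be a convex energy on $L^2(\rn)$ and let $u$ follow its gradient flow,
\[
\dot u + \nabla \F(u) = 0, \qquad u(0)=f.
\]
No time slice $u(t)$ has more energy than $f$. It is much less obvious that the same should be true of the upper envelope of all slices,
\[
u^*(x) = \sup_{t>0} u(t,x).
\]
Bortz, Egert and Saari \cite{BES} put forward the inequality $\F(u^*) \le \F(f)$ as a general principle and established it for two energies:
\begin{itemize}
\item the $p$-energy $\frac1p \int_\rn |\nabla v|^p \, dx$ with $p>2$, which drives the equation $\dot u = \Delta_p u := \Div(|\nabla u|^{p-2}\nabla u)$;
\item the $A$-energy $\frac12 \int_\rn A\nabla v \cdot \nabla v \, dx$, which drives $\dot u = Lu := \Div(A \nabla u)$. Here and below, the real matrix $A(x)$ is measurable, symmetric, bounded and uniformly elliptic.
\end{itemize}

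The purpose of this note is to derive their results from a single elementary minimization. For $p>2$ and $f \ge 0$, the gradient estimate in our first theorem is the main result of \cite{BES}. Energy solutions are defined in Section~\ref{sec:flow} and the proof is in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:p}
Let $1<p<\infty$, $n \ge 1$ and $f \in L^2(\rn) \cap \dot W^{1,p}(\rn)$. Let $u(t)=S_tf$ be the energy solution to $\dot u = \Delta_p u$ with $u(0)=f$, and put $S^*f := \sup_{t>0} S_t f$. Then $S^*f$ belongs to $L^2(\rn)$, is weakly differentiable, and
\[
\int_\rn |\nabla S^* f|^p \, dx \le \int_\rn |\nabla f|^p \, dx.
\]
\end{theorem}

The next two statements are, for $f \geq 0$, Theorems~1.3 and~1.4 of \cite{BES}. We set up the semigroups in Section~\ref{sec:semigroups} and prove both in Section~\ref{sec:A}.

\begin{theorem}\label{thm:heat}
If $f \in W^{1,2}(\rn)$, then $H^*f := \sup_{t>0} e^{tL}f$ lies in $W^{1,2}(\rn)$ and
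\[
\int_\rn A \nabla H^*f \cdot \nabla H^*f \, dx \le \int_\rn A \nabla f \cdot \nabla f \, dx.
\]
\end{theorem}

\begin{theorem}\label{thm:poisson}
If $f \in W^{1,2}(\rn)$, then $P^*f := \sup_{t>0} e^{-t(-L)^{1/2}}f$ lies in $W^{1,2}(\rn)$ and
\[
\int_\rn A \nabla P^*f \cdot \nabla P^*f \, dx \le \int_\rn A \nabla f \cdot \nabla f \, dx.
\]
\end{theorem}

The study of maximal functions in Sobolev spaces began with Kinnunen \cite{Kinnunen}. Aldaz and P\'erez L\'azaro \cite{AP} showed that the non-centred Hardy--Littlewood operator on the line does not increase variation. The case $L=\Delta$ of Theorems~\ref{thm:heat} and~\ref{thm:poisson} is due to Carneiro and Svaiter \cite{CS}, see also \cite{CFS}. They proved that $u^*$ is subharmonic in the detachment set $\{u^*>f\}$, and \cite{BES} follows the same route. To travel it one must know beforehand that the maximal function is continuous and weakly differentiable. For the $p$-energy, \cite{BES} therefore draws on local sup-bounds, H\"older and Lipschitz estimates, finite speed of propagation, nonlinear potential theory and an approximation of the data. For the $A$-energy it draws on Gaussian kernel bounds and Haj{\l}asz's description of Sobolev spaces.\footnote{Numbering and comparisons refer to the arXiv version of \cite{BES} from October 2019. The journal version, whose full text we have not seen, thanks a referee for suggesting a simpler proof of some statement.}

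None of these tools is needed here. Let $m$ be the maximal function over a bounded time interval, regarded merely as an element of $L^2(\rn)$, and let $g$ minimize $\F$ among all functions between $f$ and $m$. Then $\F(g) \le \F(f)$ for free. Since $\max(u(t),g)$ competes with $g$, testing the equation with $(u(t)-g)_+$ shows that the flow never crosses $g$. Hence $g=m$, which gives weak differentiability and the estimate at once. A second test function bounds $m$ in $L^2(\rn)$ independently of the time interval.

The ingredients have precedents. Identifying a given function with the solution of an obstacle problem is a classical way to prove that superharmonic functions are supersolutions \cite[Chapter~7]{HKM}. The lattice inequality \eqref{eq:lattice} and its link with invariant convex sets and order preservation come from Barth\'elemy \cite{Barthelemy} and Cipriani and Grillo \cite{CG}. Our $L^2$ bound is a nonlinear counterpart of Stein's maximal theorem \cite{Stein}, and the identity \eqref{eq:path} behind it is of the kind used in pathwise proofs of Doob's inequality \cite{ABPST}. What we add is the use of the maximal function as the upper obstacle.

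\section{Energy functionals}\label{sec:energy}

\noindent All functions are real-valued, and inequalities between them hold almost everywhere. We write $\langle \cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2 = L^2(\rn)$, and $v \vee w$, $v \wedge w$ for the pointwise maximum and minimum.

\subsection{Lattice energies and their flows}\label{subsec:flows}

\begin{definition}
A \emph{lattice energy} is a convex, even and lower semicontinuous functional $\F: L^2 \to [0,\infty]$ such that
\begin{equation}\label{eq:lattice}
\F(v \vee w) + \F(v \wedge w) \le \F(v) + \F(w) \qquad (v,w \in L^2).
\end{equation}
\end{definition}

As usual, $\xi \in \partial \F(v)$ means that $\xi \in L^2$, $\F(v)<\infty$ and
\begin{equation}\label{eq:subgradient}
\langle \xi, w-v \rangle \le \F(w) - \F(v) \qquad (w \in L^2).
\end{equation}
A \emph{gradient flow} of $\F$ with datum $f$ is a curve $u$ that belongs to $W^{1,2}(0,T;L^2)$ for every $T>0$ and satisfies $u(0)=f$ and $-\dot u(t) \in \partial \F(u(t))$ for a.e.\ $t>0$.

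For any curve of this regularity we use the representative
\[
u(t,x) = f(x) + \int_0^t \dot u(s,x) \, ds.
\]
For a.e.\ $x$ it is absolutely continuous in $t$ on bounded intervals. Thus suprema in $t$ may be taken over rational times, $u^* \geq f$, and
\begin{equation}\label{eq:majorant}
\max_{0 \le t \le T} |u(t,\cdot)| \le |f| + \int_0^T |\dot u(s,\cdot)| \, ds \in L^2.
\end{equation}
By Fubini's theorem, any other representative that is continuous in $t>0$, such as the one used in \cite{BES}, has the same maximal function almost everywhere.

\subsection{The two examples}

For $1<p<\infty$ let
\[
V := L^2 \cap \dot W^{1,p}(\rn) = \{v \in L^2 : \nabla v \in L^p(\rn)^n\}.
\]
Put $\F(v) := \frac1p \int_\rn |A^{1/2}\nabla v|^p \, dx$ on $V$ and $\F := \infty$ elsewhere. The choice $A=I$ gives the $p$-energy and $p=2$ gives the $A$-energy. We recall from \cite[Lemmas~7.6 and~7.7]{GT} that a weakly differentiable $v$ satisfies $\nabla v_+ = 1_{\{v>0\}}\nabla v$, and that $\nabla v = 0$ a.e.\ on each level set of $v$.

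\begin{lemma}\label{lem:examples}
This functional $\F$ is a lattice energy.
\end{lemma}

\begin{proof}
Clearly $\F$ is convex and even. If $v_j \to v$ in $L^2$ and $\F(v_j) \le C$, then a subsequence of $(\nabla v_j)$ converges weakly in $L^p$. Its limit is $\nabla v$, and $\F(v) \le C$ by weak lower semicontinuity of the norm. In \eqref{eq:lattice} we may assume $v,w \in V$. The gradients of $v \vee w = w + (v-w)_+$ and $v \wedge w = v - (v-w)_+$ are $\nabla v$ and $\nabla w$ on $\{v>w\}$, and $\nabla w$ and $\nabla v$ elsewhere. So \eqref{eq:lattice} holds with equality.
\end{proof}

\section{The flow of the $p$-energy}\label{sec:flow}

\noindent In this section $\F$ is the $p$-energy. The following notion of solution is the one from \cite{BES}.

\begin{definition}
An \emph{energy solution} with datum $f \in V$ is a function $u$ that belongs to $W^{1,2}(0,T;L^2) \cap L^\infty(0,T;\dot W^{1,p}(\rn))$ for every $T>0$, has $u(0)=f$, and satisfies for a.e.\ $t>0$
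\begin{equation}\label{eq:weak}
\langle -\dot u(t), \varphi \rangle = \int_\rn |\nabla u(t)|^{p-2}\nabla u(t) \cdot \nabla \varphi \, dx \qquad (\varphi \in C_c^\infty(\rn)).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:solutions}
Every energy solution is a gradient flow of $\F$.
\end{lemma}

\begin{proof}
We first extend \eqref{eq:weak} to all $\varphi \in V$. The truncations
\[
\varphi_k := \sgn(\varphi) \min\{(|\varphi|-1/k)_+,k\}
\]
converge to $\varphi$ in $L^2$, and $\nabla \varphi_k = 1_{\{1/k<|\varphi|<k+1/k\}}\nabla\varphi \to \nabla \varphi$ in $L^p$. Each $\varphi_k$ is bounded and vanishes off a set of finite measure. It therefore lies in $L^2 \cap W^{1,p}(\rn)$, where cut-off and mollification approximate it by test functions. Hence \eqref{eq:weak} holds on $V$.

Now take $\varphi = w-u(t)$ with $w \in V$. The convexity inequality $|a|^{p-2}a \cdot (b-a) \le \frac1p|b|^p - \frac1p|a|^p$ gives \eqref{eq:subgradient} for $v=u(t)$ and $\xi = -\dot u(t)$. For $w \notin V$ there is nothing to check.
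\end{proof}

\begin{remark}
Theorem~\ref{thm:p} takes the solution as given, but its existence and uniqueness are standard. If a functional $\F: L^2 \to [0,\infty]$ is convex and lower semicontinuous and $\F(f)<\infty$, then there is exactly one gradient flow with datum $f$, and $\F(u(t)) \le \F(f)$ for all $t$ \cite[Th\'eor\`emes~3.2 and~3.6]{Brezis}. For the $p$-energy this flow is an energy solution: put $w = u(t) + \lambda\varphi$ in \eqref{eq:subgradient}, divide by $\lambda$ and let $\lambda \to 0$ from both sides.
\end{remark}

\section{Energy of the maximal function}\label{sec:proof}

\noindent Let $\F$ be any lattice energy. All three theorems rest on the following barrier.

\begin{lemma}\label{lem:barrier}
Let $f,m \in L^2$ satisfy $f \le m$ and $\F(f)<\infty$. Then there is $g \in L^2$ with $f \le g \le m$ and $\F(g) \le \F(f)$ such that
\[
\langle \xi, (v-g)_+ \rangle \ge 0 \qquad \text{whenever } v \le m \text{ and } \xi \in \partial\F(v).
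\]
\end{lemma}

\begin{proof}
The set $K := \{w \in L^2 : f \le w \le m\}$ is bounded, closed and convex, so the convex and lower semicontinuous functional $\F$ attains its minimum over $K$ at some $g$. Since $f \in K$, we have $\F(g) \le \F(f)$. For $v$ and $\xi$ as in the statement, $v \vee g \in K$ and thus $\F(g) \le \F(v \vee g)$. By \eqref{eq:lattice} this forces $\F(v \wedge g) \le \F(v)$. Now \eqref{eq:subgradient} yields
\[
\langle \xi, (v-g)_+ \rangle = \langle \xi, v - v \wedge g \rangle \ge \F(v) - \F(v \wedge g) \ge 0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Let $u$ be a gradient flow of $\F$ with datum $f$. Then $u^* \in L^2$,
\[
\F(u^*) \le \F(f) \qquad \text{and} \qquad \|u^*-f\| \le \sqrt2 \, \|f\|.
\]
\end{proposition}

\begin{proof}
Fix $T>0$. For $0 \le s \le T$ put
\[
m(s,x) := \max_{s \le t \le T} u(t,x).
\]
By \eqref{eq:majorant}, all $u(s)$ and $m(s)$ are dominated by one function in $L^2$.

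\medskip
\noindent\emph{Step 1: The energy bound.} We claim that
\begin{equation}\label{eq:finite}
\F(m(s)) \le \F(u(s)) \qquad (0 \le s \le T).
\end{equation}
We may assume that the right-hand side is finite. Let $g$ be the barrier that Lemma~\ref{lem:barrier} provides between $u(s)$ and $m(s)$. For a.e.\ $t \in (s,T)$ we have $u(t) \le m(s)$ and $-\dot u(t) \in \partial\F(u(t))$, whence
\[
\frac{d}{dt} \, \frac12 \|(u(t)-g)_+\|^2 = \langle \dot u(t), (u(t)-g)_+ \rangle \le 0.
\]
The function being differentiated is absolutely continuous and vanishes at $t=s$. So $u(t) \le g$ for all $t \in [s,T]$, that is, $m(s) \le g$. Hence $m(s)=g$, and \eqref{eq:finite} follows from $\F(g) \le \F(u(s))$.

\medskip
\noindent\emph{Step 2: The $L^2$ bound.} Fix $x$ such that $u(\cdot,x)$ is absolutely continuous. Then so is $m(\cdot,x)$, because $0 \le m(s,x)-m(s',x) \le \int_s^{s'} |\dot u(t,x)| \, dt$ for $s<s'$. Moreover, $m(\cdot,x)$ is locally constant wherever it exceeds $u(\cdot,x)$, so $(m-u)\dot m = 0$ for a.e.\ $s$. Since $m=u$ at $s=T$, integrating the derivative of $\frac12(m-u)^2$ gives
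\begin{equation}\label{eq:path}
\frac12 \big(m(0,x)-f(x)\big)^2 = \int_0^T \big(m(s,x)-u(s,x)\big) \, \dot u(s,x) \, ds.
\end{equation}
Next, take $v=u(s)$, $\xi=-\dot u(s)$ and $w=-m(s)$ in \eqref{eq:subgradient}. As $\F$ is even, \eqref{eq:finite} shows that
\[
\langle \dot u(s), m(s)+u(s) \rangle \le \F(m(s)) - \F(u(s)) \le 0 \qquad (\text{a.e. } s).
\]
We integrate \eqref{eq:path} in $x$, apply Fubini's theorem and insert this inequality:
\[
\frac12 \|m(0)-f\|^2 = \int_0^T \langle \dot u, m-u \rangle \, ds \le -2\int_0^T \langle \dot u, u \rangle \, ds = \|f\|^2 - \|u(T)\|^2 \le \|f\|^2.
\]

\medskip
\noindent\emph{Step 3: The limit $T \to \infty$.} The non-negative functions $m(0)-f$ increase to $u^*-f$. By Step~2 and monotone convergence, $\|u^*-f\| \le \sqrt2\,\|f\|$ and $m(0) \to u^*$ in $L^2$. Lower semicontinuity and \eqref{eq:finite} with $s=0$ now give $\F(u^*) \le \F(f)$.
\end{proof}

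\begin{proof}[Proof of Theorem~\ref{thm:p}]
By Lemmas~\ref{lem:examples} and~\ref{lem:solutions}, Proposition~\ref{prop:main} applies to the $p$-energy and $u(t)=S_tf$. It gives $S^*f \in L^2$ and $\F(S^*f) \le \F(f)<\infty$. Finiteness of $\F(S^*f)$ means that $S^*f$ has a weak gradient in $L^p$.
\end{proof}

\section{Semigroups of a quadratic energy}\label{sec:semigroups}

\noindent From now on $\F$ is the $A$-energy, and $-L$ is the non-negative self-adjoint operator on $L^2$ associated with the form $\int_\rn A \nabla v \cdot \nabla w \, dx$ on $W^{1,2}(\rn)$. For $v \in D(L)$ and $w \in W^{1,2}(\rn)$, expanding the square gives $\F(w)-\F(v) = \langle -Lv, w-v\rangle + \F(w-v)$. Therefore
\begin{equation}\label{eq:L}
-Lv \in \partial \F(v) \qquad (v \in D(L)).
\end{equation}

Let $B := (-L)^{1/2}$, whose domain is the form domain $W^{1,2}(\rn)$, and let $f \in W^{1,2}(\rn)$. By the spectral theorem, the curves $H_tf := e^{tL}f$ and $P_tf := e^{-tB}f$ are continuous in $L^2$ for $t \ge 0$. For $t>0$ they are smooth, take values in $D(L)$, and satisfy
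\[
\partial_t H_tf = LH_tf, \qquad \partial_t^2 P_tf = -LP_tf.
\]
The spectral theorem also gives $\int_0^\infty \|\partial_t H_tf\|^2 \, dt \le \frac12\|Bf\|^2$ and $\|\partial_t P_tf\| \le \|Bf\|$. So both curves lie in $W^{1,2}(0,T;L^2)$ for every $T$, and the conventions of Section~\ref{subsec:flows} apply to them. They are linked by the subordination formula \cite[Example~3.4.6]{Haase}
\begin{equation}\label{eq:subordination}
P_tf = \int_0^\infty H_sf \, \rho_t(s) \, ds, \qquad \rho_t(s) := \frac{t\,e^{-t^2/(4s)}}{2\sqrt{\pi}\,s^{3/2}},
\end{equation}
in which $\rho_t$ is a probability density on $(0,\infty)$.

\section{$A$-energy of the two maximal functions}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By \eqref{eq:L}, $H_tf$ is a gradient flow of $\F$. The claim follows from Lemma~\ref{lem:examples} and Proposition~\ref{prop:main}.
\end{proof}

For the Poisson semigroup the same barrier works, with convexity in time taking the place of monotonicity.

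\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
By \eqref{eq:subordination} we have $f \le P^*f \le H^*f$, so $P^*f \in L^2$ by Theorem~\ref{thm:heat}. Let $g$ be the barrier that Lemma~\ref{lem:barrier} provides between $f$ and $P^*f$. Put
\[
u(t) := P_tf, \qquad w(t) := (u(t)-g)_+, \qquad \phi(t) := \tfrac12\|w(t)\|^2.
\]
The chain rule in $t$ gives $\dot w = 1_{\{u>g\}}\dot u$ and $\phi' = \langle \dot u, w\rangle$. Thus $\phi'$ is locally absolutely continuous on $(0,\infty)$, and for a.e.\ $t$,
\[
\phi''(t) = \langle \ddot u(t), (u(t)-g)_+ \rangle + \int_{\{u(t)>g\}} |\dot u(t)|^2 \, dx.
\]
The first term is non-negative by Lemma~\ref{lem:barrier}, since $u(t) \le P^*f$ and $\ddot u(t) = -Lu(t) \in \partial\F(u(t))$. Hence $\phi$ is convex. It is also continuous on $[0,\infty)$ and bounded by $\frac12\|P^*f-g\|^2$, so it is non-increasing. As $\phi(0)=0$, we obtain $u(t) \le g$ for all $t$. Therefore $P^*f = g$ and $\F(P^*f) \le \F(f)$.
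\end{proof}

\end{document}
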